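\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand\R{\mathbb R}
\newcommand\Hmu{H^1_\mu(\R)}
\newcommand\f{\frac}
\newcommand\vp{\varphi}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Prescribed mass solutions of a doubly nonlinear Schr\"odinger equation in dimension one: all powers, stability and blow--up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study solutions of prescribed mass for the Schr\"odinger equation on the line with a focusing standard nonlinearity of power $p$ and a focusing pointwise nonlinearity of power $q$. Boni and Dovetta settled existence and uniqueness of ground states for $p\le6$ and $q\le4$. We treat all $p,q>2$.

We find the exact number of solutions at every mass. If one power is $L^2$--subcritical and the other is supercritical, there are exactly two positive solutions below a threshold mass, a local minimizer and a mountain pass point. There is one at the threshold and none above it. For all powers, a standing wave is orbitally stable if and only if the derivative of the mass with respect to the frequency is positive.

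If $p\ge6$ and $(p,q)$ lies outside an explicit triangle, every unstable standing wave is unstable by blow--up. This includes the linear delta potential $q=2$, for which it answers a question of Fukaya and Ohta.
\end{abstract}

\section{Introduction}

This paper is concerned with the standing waves of
\begin{equation}\label{NLS}
i\partial_t\psi=-\partial_{xx}^2\psi-|\psi|^{p-2}\psi-|\psi|^{q-2}\delta_0\psi\qquad\text{on }\R,
\end{equation}
which models a self--focusing medium with a nonlinear defect at the origin. Unless otherwise stated, $p,q>2$.

The equation with the pointwise term alone was analysed in \cite{AT,HL}. The study of \eqref{NLS} at prescribed mass was started by Boni and Dovetta \cite{BD}, who described the ground states when neither power exceeds its $L^2$--critical value, that is for $p\le6$ and $q\le4$. Their results were extended to metric graphs, for subcritical powers, in \cite{ABD,BD2}; the paper \cite{ABD} also proves orbital stability in that range. The equation with a \emph{defocusing} standard term was treated for all powers in \cite{BBDT}. To our knowledge, no classification is available for \eqref{NLS} when $p>6$ or $q>4$. For two standard nonlinearities, one subcritical and one supercritical, Soave \cite{S} found a local minimizer and a mountain pass solution under an explicit smallness condition on the mass. The stability of the corresponding one--dimensional standing waves is classified in \cite{KLT}.

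The energy associated with \eqref{NLS} and the mass constrained space are
\[
F(u)=F_{p,q}(u):=\f12\|u'\|_2^2-\f1p\|u\|_p^p-\f1q|u(0)|^q,\qquad
\Hmu:=\{u\in H^1(\R):\|u\|_2^2=\mu\}.
\]
By a \emph{solution of mass $\mu$} we mean a critical point of $F$ in $\Hmu$, namely a function $u\in\Hmu$ such that
\begin{equation}\label{stat}
u''+|u|^{p-2}u+|u|^{q-2}\delta_0u=\omega u
\end{equation}
for some $\omega\in\R$. For each $\omega>0$ this equation has one positive solution $\vp_\omega\in H^1(\R)$. Up to a constant phase there are no other nontrivial solutions in $H^1(\R)$ (Lemma \ref{lem:sol}). We set
\[
M(\omega):=\|\vp_\omega\|_2^2,\qquad S_\omega(u):=F(u)+\f\omega2\|u\|_2^2,\qquad d(\omega):=S_\omega(\vp_\omega).
\]
If $p>6$ or $q>4$, then $F$ is unbounded from below in every $\Hmu$. Following \cite{S}, we therefore call \emph{ground state} a solution of mass $\mu$ whose energy is least among all solutions of mass $\mu$.

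We first consider the case in which neither power is subcritical.

\begin{thm}[Supercritical regime]\label{T1}
Let $p\ge6$, $q\ge4$ and $(p,q)\ne(6,4)$. Then $M'<0$ on $(0,+\infty)$. Solutions of mass $\mu$ exist if and only if $\mu<\bar\mu$, where
\[
\bar\mu=\f{\sqrt3}2\pi\ \text{ if }p=6,\qquad \bar\mu=2\ \text{ if }q=4,\qquad\bar\mu=+\infty\ \text{ otherwise}.
\]
For such masses the positive solution is unique and has positive energy.
\end{thm}

When the two powers lie on opposite sides of their critical values, a new threshold appears and solutions come in pairs.

\begin{thm}[Mixed regime]\label{T2}
Let $(p-6)(q-4)<0$. There is $\omega^*>0$ such that $M'>0$ on $(0,\omega^*)$ and $M'<0$ on $(\omega^*,+\infty)$. Set $\bar\mu:=M(\omega^*)$.
\begin{itemize}
\item[(i)] If $\mu<\bar\mu$, there are exactly two positive solutions $\vp_{\omega_1},\vp_{\omega_2}$ of mass $\mu$, with $\omega_1<\omega^*<\omega_2$. The first is the only positive ground state and has negative energy. Up to a phase, it is the only minimizer of $F$ in
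\[
\{u\in\Hmu:\|u\|_\infty\le\vp_{\omega_2}(0)\}.
\]
The second satisfies
\[
F(\vp_{\omega_2})=\min_{\gamma}\max_{[0,1]}F\circ\gamma,
\]
where $\gamma$ ranges over the paths in $\Hmu$ with $\gamma(0)=\vp_{\omega_1}$ and $F(\gamma(1))<F(\vp_{\omega_1})$.
\item[(ii)] If $\mu=\bar\mu$, the only positive solution is $\vp_{\omega^*}$, and it is not a local minimizer of $F$ in $\Hmu$.
\item[(iii)] If $\mu>\bar\mu$, there is no solution of mass $\mu$.
\end{itemize}
\end{thm}

Together with \cite{BD}, these two theorems cover all $p,q>2$. In particular, except at $(p,q)=(6,4)$, the positive ground state is unique at every mass for which solutions exist. The frequency $\omega^*$ is determined by the scalar equation \eqref{star} below. For a cubic standard term and $q>4$ it can be solved, and gives
\[
\bar\mu=\sqrt{\f{8(q-4)}{q-2}}\left(\f2{(q-2)(q-4)}\right)^{\f1{2(q-3)}}.
\]

We turn to the dynamics. The wave $e^{i\omega t}\vp_\omega$ is \emph{orbitally stable} if solutions that start close enough to $\vp_\omega$ in $H^1(\R)$ are global and remain arbitrarily close to $\{e^{i\theta}\vp_\omega:\theta\in\R\}$. It is \emph{strongly unstable} if every neighbourhood of $\vp_\omega$ contains data whose solution blows up in finite time.

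\begin{thm}[Stability]\label{T3}
For all $p,q>2$ and $\omega>0$, the wave $e^{i\omega t}\vp_\omega$ is orbitally stable if and only if $M'(\omega)>0$. That is, it is stable exactly when
\begin{itemize}
\item[(i)] $p\le6$, $q\le4$ and $(p,q)\ne(6,4)$, or
\item[(ii)] $(p-6)(q-4)<0$ and $\omega<\omega^*$.
\end{itemize}
\end{thm}

For $M'(\omega)\ne0$ this is the criterion of \cite{GSS}. Degenerate frequencies such as $\omega^*$ are treated in abstract settings in \cite{CP,Ma}, under higher regularity assumptions on the energy. Our direct proof needs no such assumption.

The last result concerns the nature of the instability. In it we also allow $q=2$, in which case $\vp_\omega$ exists for $\omega>1/4$.

\begin{thm}[Blow--up]\label{T4}
Let $M'(\omega)\le0$. Then $e^{i\omega t}\vp_\omega$ is strongly unstable in each of the following cases:
\begin{itemize}
\item[(i)] $p\ge6$ and $q\ge4$;
\item[(ii)] $p>6$, $2\le q<4$ and $4q\le p+6$;
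\item[(iii)] $q>2$, $(p-6)(q-4)<0$ and $F(\vp_\omega)>0$. This last inequality holds for all large $\omega$.
\end{itemize}
In cases (i) and (ii), the solution with datum $u_0\in H^1(\R)$ blows up in finite time whenever $xu_0\in L^2(\R)$ and
\begin{equation}\label{data}
\|u_0\|_2^2\ge M(\omega),\qquad S_\omega(u_0)<d(\omega),\qquad\|u_0\|_\infty>\vp_\omega(0).
\end{equation}
In case (ii) with $M'(\omega)=0$, conditions \eqref{data} can be replaced by $F(u_0)<F(\vp_\omega)$.
\end{thm}

Cases (i) and (iii) follow by the classical arguments of \cite{BC} and \cite{OY}. The main point is case (ii), which covers the entire unstable branch, including its endpoint. For $q=2$ and $p>6$, the stability threshold was found in \cite{FOO}. Strong instability was then proved for waves of positive energy in \cite{OY}, and under the condition $\partial_\lambda^2F(\sqrt\lambda\,\vp_\omega(\lambda\,\cdot))|_{\lambda=1}\le0$ in \cite{FO}. Some unstable waves violate this condition, and whether they are strongly unstable is stated as an open problem in \cite[Section 1]{FO}. Theorem \ref{T4}(ii) shows that they are; the strength of the delta potential can be normalized by scaling. The proof replaces the weight $x^2$ in the virial identity by a weight built from $\vp_\omega$.

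Two regions remain in which we do not obtain blow--up on the entire unstable branch: the triangle $6<p<4q-6$, $q<4$, and the strip $p<6$, $q>4$. There, for the bounded range of frequencies $\omega\ge\omega^*$ with $F(\vp_\omega)\le0$, we prove only orbital instability.

\medskip
Section \ref{sec:prel} contains the stationary states, a sharp lower bound for the action and the Cauchy theory. Section \ref{sec:mass} studies the function $M$, and Section \ref{sec:energy} proves Theorems \ref{T1}--\ref{T2}. The weighted virial identity and Theorem \ref{T3} are in Section \ref{sec:stab}. Theorem \ref{T4} is proved in Section \ref{sec:blow}.

\medskip\noindent\textit{Notation.} Functions are complex valued and $\|\cdot\|_r$ is the norm of $L^r(\R)$. We put $\sigma:=\f p2-1$ and, for $r\ge2$ and $v\ge0$,
\[
G_r(v):=v^r-1-\f r2(v^2-1)\ge0.
\]

\section{Preliminaries and compactness}\label{sec:prel}

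In this section $p>2$ and $q\ge2$. The function
\[
\Omega(h):=\f14h^{2q-4}+\f2ph^{p-2}
\]
is an increasing bijection of $(0,+\infty)$ onto $(\omega_0,+\infty)$, where $\omega_0=0$ if $q>2$ and $\omega_0=\f14$ if $q=2$. For $\omega>\omega_0$ we define $h=h_\omega$, $\tau=\tau_\omega\in(0,1)$ and $s=s(x)$ by
\begin{equation}\label{htau}
\Omega(h)=\omega,\qquad\tau:=\f{h^{q-2}}{2\sqrt\omega},\qquad s(x):=\tanh\big(\sigma\sqrt\omega|x|+\operatorname{artanh}\tau\big).
\end{equation}
The next lemma is essentially \cite[Section 4]{BD}.

\begin{lem}\label{lem:sol}
Equation \eqref{stat} has nontrivial solutions in $H^1(\R)$ if and only if $\omega>\omega_0$. They are the functions $e^{i\theta}\vp_\omega$, where
\begin{equation}\label{phi}
\vp_\omega=\big[(\sigma+1)\omega(1-s^2)\big]^{\f1{2\sigma}},\qquad\vp_\omega(0)=h.
\end{equation}
\end{lem}

\begin{proof}
A solution is of class $H^2$ on each half--line. Hence the first integrals $|u'|^2-\omega|u|^2+\f2p|u|^p$ and $\operatorname{Im}(\bar uu')$ vanish there. By the first and ODE uniqueness, a nontrivial solution has no zeros. By the second, its phase is constant, so we may take $u>0$.

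The first integral also gives $|u'(0^+)|=|u'(0^-)|$. The condition $u'(0^-)-u'(0^+)=u(0)^{q-1}$ then forces $u'(0^\pm)=\mp\f12u(0)^{q-1}$, and so $\omega=\Omega(u(0))$. These data determine $u$, and one checks that \eqref{phi} is the corresponding solution.
\end{proof}

Testing \eqref{stat} with $\vp_\omega$ gives, for $\lambda>0$,
\begin{gather}
d(\omega)=\f\sigma p\|\vp_\omega\|_p^p+\Big(\f12-\f1q\Big)h^q,\label{neh}\\
S_\omega(\lambda\vp_\omega)=d(\omega)-\f{G_p(\lambda)}p\|\vp_\omega\|_p^p-\f{G_q(\lambda)}qh^q.\label{ray}
\end{gather}
The following bound rests on the device of Modica and Mortola \cite{Mo}.

\begin{prop}\label{prop:bound}
Let $\omega>\omega_0$.
\begin{itemize}
\item[(i)] If $\|u\|_\infty=h_\omega$, then $S_\omega(u)\ge d(\omega)$, with equality only for $u=e^{i\theta}\vp_\omega$.
\item[(ii)] If $\|u_n\|_\infty\to h_\omega$ and $S_\omega(u_n)\to d(\omega)$, then a subsequence of $\{u_n\}$ converges in $H^1(\R)$ to some $e^{i\theta}\vp_\omega$.
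\item[(iii)] $d'(\omega)=\f12M(\omega)$.
\end{itemize}
\end{prop}

\begin{proof}
Put $U(r):=\omega r^2-\f2pr^p$. Since $U(h)=\omega\tau^2h^2>0$, there is $c>0$ such that $U(r)\ge cr^2$ on an interval $[0,h+\varepsilon]$. If $\|u\|_\infty\le h+\varepsilon$, then
\begin{equation}\label{MM}
S_\omega(u)+\f{|u(0)|^q}q=\f12\int_\R\big(|u'|^2+U(|u|)\big)\ge\int_\R\sqrt{U(|u|)}\,\big||u|'\big|\ge2\int_0^{\|u\|_\infty}\sqrt{U(r)}\,dr.
\end{equation}
Equality holds for $\vp_\omega$, so
\[
d(\omega)=2\int_0^h\sqrt{U(r)}\,dr-\f{h^q}q,
\]
and the inequality in (i) follows. Equality in (i) requires $|u(0)|=h$, $|u|'=-\operatorname{sgn}(x)\sqrt{U(|u|)}$ and $|u'|=||u|'|$. This means $u=e^{i\theta}\vp_\omega$.

In (ii), \eqref{MM} shows that $\{u_n\}$ is bounded in $H^1(\R)$ and that $|u_n(0)|\to h$. A weak limit $u$ satisfies $|u(0)|=\|u\|_\infty=h$. The integrals of $|u_n'|^2$, $c|u_n|^2$ and $U(|u_n|)-c|u_n|^2$ are each lower semicontinuous along the sequence, so $S_\omega(u)\le d(\omega)$. By (i), $u=e^{i\theta}\vp_\omega$ and all three integrals converge. Hence the convergence is strong.

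For (iii), the derivative in $h$ of the expression for $d$ is $2\sqrt{U(h)}-h^{q-1}=0$. Therefore $d'(\omega)=\int_0^hr^2U(r)^{-1/2}dr=\int_0^\infty\vp_\omega^2\,dx$.
\end{proof}

Given a positive, bounded, Lipschitz function $b$ on $\R$, we define
\[
P_b(u):=\int_\R\Big(b|u'|^2+\f14b'(|u|^2)'-\f\sigma pb|u|^p\Big)dx-\f{b(0)}2|u(0)|^q.
\]
For $b\equiv1$ this is the usual virial functional $P_1$. Away from the origin we have $(\vp_\omega')^2-\f14(\vp_\omega^2)''=\f\sigma p\vp_\omega^p$. Integrating by parts on both half--lines gives
\begin{equation}\label{P0}
P_b(\vp_\omega)=0\qquad\text{for all }b\text{ and }\omega.
\end{equation}
The Cauchy problem on the half--line is studied in \cite{BO}. We include a proof of the statement we need, following the scheme of \cite[Section 3.3]{C} and the convexity argument of \cite{G}.

\begin{prop}\label{prop:cauchy}
For every $u_0\in H^1(\R)$, equation \eqref{NLS} has a unique maximal solution $\psi\in C([0,T),H^1(\R))$ with datum $u_0$. Mass and energy are conserved, and $\|\psi(t)\|_{H^1}\to\infty$ as $t\to T$ if $T<\infty$. If $xu_0\in L^2(\R)$ and $\sup_{t<T}P_b(\psi(t))<0$ for some $b$ as above, then $T<\infty$.
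\end{prop}

\begin{proof}
Let $\delta_n(x)=n\rho(nx)$, where $\rho\in C_c^\infty(\R)$ is nonnegative with integral one.

\medskip\noindent\textit{Part 1. Uniqueness.} On a time interval of length $T_0$, set $X=L^\infty_tL^2_x\cap L^4_tL^\infty_x$. Strichartz estimates bound the Duhamel term in $X$ by the norm of the source in $L^1_tL^2_x+L^{4/3}_tL^1_x$. Approximating $\delta_0$ by $\delta_n$, the bound extends to sources $f(t)\delta_0$, with norm $\|f\|_{L^{4/3}}$. Two solutions in $L^\infty_tH^1_x$ with the same datum thus satisfy
\[
\|\psi-\tilde\psi\|_X\le C(T_0+T_0^{1/2})\|\psi-\tilde\psi\|_X.
\]
They coincide for small $T_0$, and then for all times.

\medskip\noindent\textit{Part 2. Existence.} Let $u_n\to u_0$ in $H^1(\R)$. Let $\psi_n$ solve \eqref{NLS} with $\delta_n$ in place of $\delta_0$ and datum $u_n$. This problem is locally well posed and conserves its mass and energy \cite[Section 3.5]{C}.

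As long as $\|\psi_n\|_{H^1}\le K$, we have $\|\partial_t\psi_n\|_{H^{-1}}\le C_K$. By interpolation,
\[
\|\psi_n(t)-u_n\|_2\le C_K|t|^{1/2},\qquad\|\psi_n(t)-u_n\|_\infty\le C_K|t|^{1/4}.
\]
The conservation laws then give $\|\psi_n(t)\|_{H^1}^2\le\|u_n\|_{H^1}^2+C_K|t|^{1/4}$ for $|t|\le1$. So the $\psi_n$ are bounded in $H^1(\R)$ on an interval $[-T_0,T_0]$ depending only on a bound for the data.

A subsequence converges, weakly in $H^1(\R)$ at each time and locally uniformly in $(t,x)$, to a solution $\psi\in L^\infty_tH^1_x\cap W^{1,\infty}_tH^{-1}_x$ of \eqref{NLS}. Pairing the equation with $\psi$ shows that its mass is conserved. Hence $\psi_n(t)\to\psi(t)$ in $L^2\cap L^\infty$, and $F(\psi(t))\le F(u_0)$. Time reversal and uniqueness turn this into an equality. It follows that $\psi$ is continuous in $H^1(\R)$ and that $\psi_n(t)\to\psi(t)$ in $H^1(\R)$. Iterating, we obtain the maximal solution and the blow--up alternative. We also obtain bounded convergence of $\psi_n$ to $\psi$ on each compact subinterval of $[0,T)$.

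\medskip\noindent\textit{Part 3. Blow--up.} Take $u_n=u_0$ and put $a(x)=\int_0^xb$, $A(x)=\int_0^xa\ge0$. The standard virial identity for $\psi_n$ reads
\[
\f{d^2}{dt^2}\int_\R A|\psi_n|^2=4P_{b,n}(\psi_n),
\]
where $P_{b,n}$ is $P_b$ with its last term replaced by
\[
-\int_\R\delta_n\Big(\f b2|u|^q+a|u|^{q-2}\operatorname{Re}(\bar uu')\Big).
\]
It is derived for smooth $b$ as in \cite[Section 6.5]{C}, and extends to Lipschitz $b$ by mollification. Since $\|a\delta_n\|_2\to0$, we have $P_{b,n}(\psi_n(t))\to P_b(\psi(t))$ boundedly. Thus, for $t<T$,
\[
0\le\int_\R A|u_0|^2+2t\int_\R a\operatorname{Im}(\bar u_0u_0')+4\int_0^t(t-t')P_b(\psi(t'))\,dt'.
\]
If $\sup_{t<T}P_b(\psi(t))<0$, this fails for large $t$.
\end{proof}

\section{The mass of the stationary states}\label{sec:mass}

For $s\in[0,1)$ set
\[
I(s):=\int_s^1(1-r^2)^{\f1\sigma-1}dr,\qquad g(s):=\f{I(s)}{\sigma(1-s^2)^{1/\sigma}},\qquad k:=\f{q-2}\sigma-1.
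\]
Comparing $I(s)$ with $\int_s^1r(1-r^2)^{\f1\sigma-1}dr=\f\sigma2(1-s^2)^{1/\sigma}$ gives
\begin{equation}\label{gb}
g(s)>\f12,\qquad 2sg(s)<1.
\end{equation}
So $g$ extends continuously to $[0,1]$, with $g(1)=\f12$. By \eqref{phi},
\begin{equation}\label{mass}
M(\omega)=\f2\sigma(\sigma+1)^{\f1\sigma}\omega^{\f1\sigma-\f12}I(\tau)=2g(\tau)\Big(\f14h^{2(q-4)}+\f2ph^{p-6}\Big)^{-1/2}.
\end{equation}
Differentiating the relation $2\sqrt\omega\,\tau=[(\sigma+1)\omega(1-\tau^2)]^{(k+1)/2}$, we get
\begin{equation}\label{dtau}
\f{d\tau}{d\omega}=\f{k\tau(1-\tau^2)}{2\omega(1+k\tau^2)}.
\end{equation}
This yields the slope formula of \cite[Section 4]{BD}, which is also valid for $q=2$:
\begin{equation}\label{slope}
M'(\omega)=\f{(\sigma+1)^{1/\sigma}}{\sigma^2}\,\omega^{\f1\sigma-\f32}\,\Theta(\tau),\qquad
\Theta(s):=(2-\sigma)I(s)-\f{\sigma ks(1-s^2)^{1/\sigma}}{1+ks^2}.
\end{equation}
In particular, $M'(\omega)$ has the sign of $(2-\sigma)(1+k\tau^2)g(\tau)-k\tau$. It vanishes exactly when
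\begin{equation}\label{star}
(2-\sigma)(1+k\tau^2)g(\tau)=k\tau.
\end{equation}

\begin{prop}\label{prop:mass}
Let $p,q>2$ and $(p,q)\ne(6,4)$.
\begin{itemize}
\item[(i)] If $p\le6$ and $q\le4$, then $M'>0$.
\item[(ii)] If $p\ge6$ and $q\ge4$, then $M'<0$, and $M$ decreases from the value $\bar\mu$ of Theorem \ref{T1} to $0$.
\item[(iii)] If $(p-6)(q-4)<0$, then $M'$ has exactly one zero $\omega^*$, and $M''(\omega^*)<0$. Moreover $M(0^+)=M(+\infty)=0$.
\end{itemize}
If $(p,q)=(6,4)$, then $M$ is constant.
\end{prop}

\begin{proof}
Since $k>-1$, we have $\Theta(1)=0$, while $\Theta(0)$ has the sign of $6-p$. Differentiation gives
\[
\Theta'(s)=-\f{(1-s^2)^{\f1\sigma-1}}{(1+ks^2)^2}L(s^2),
\]
where
\[
L(z)=(2-\sigma)(1+kz)^2+k\big(\sigma-(\sigma+2)z\big)(1+kz)-2\sigma k^2z(1-z).
\]
The terms in $z^2$ cancel. Evaluating at $z=0$ and $z=1$, we find
\[
L(z)=(q+2-p)(1-z)+(k+1)(4-q)z.
\]
If $q=4$, this shows that $\Theta$ has the sign of $6-p$ throughout $(0,1)$.

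Let $q\ne4$. Then $\Theta$ has at most one critical point in $(0,1)$, and near $s=1$ it has the sign of $4-q$. Suppose that $\Theta(s_0)=0$ for some $s_0\in(0,1)$. By Rolle's theorem the critical point lies in $(s_0,1)$. Hence $s_0$ is the only zero in $(0,1)$, it is simple, and $\Theta(0)$ has the sign of $q-4$. So a zero exists only if $(p-6)(q-4)<0$, and in that case one exists by continuity. This proves the assertions on the sign of $M'$ in (i) and (ii).

In case (iii), $k\ne0$. By \eqref{htau} and \eqref{dtau}, $\omega\mapsto\tau_\omega$ is a diffeomorphism onto $(0,1)$. Thus $M'$ has exactly one zero, and it is simple. The last expression in \eqref{mass} tends to $0$ both as $h\to0$ and as $h\to\infty$, so this zero is a maximum point.

The limits in (ii) also follow from \eqref{mass}. Clearly $M\to0$ as $h\to\infty$. Let $h\to0$. If $p>6$ and $q>4$, then $M\to\infty$. If $p=6$, then $\tau\to0$ and $M\to2\sqrt3\,g(0)=\f{\sqrt3}2\pi$. If $q=4$, then $\tau\to1$ and $M\to4g(1)=2$.
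\end{proof}

For $p=4$ we have $g(s)=1/(1+s)$, and \eqref{star} gives $\tau=1/(q-3)$. Then $h^{2(q-3)}=2/((q-2)(q-4))$, and \eqref{mass} yields the value of $\bar\mu$ stated in the Introduction.

\section{The energy functional $F_{p,q}$: the supercritical and mixed regimes}\label{sec:energy}

We compare $F$ on $\Hmu$ with a function of one variable, in the spirit of the duality between action and energy in \cite{DST}. Set
\[
e_\mu(\omega):=d(\omega)-\f{\omega\mu}2,\qquad\text{so that}\qquad e_\mu'=\f12(M-\mu),\quad e_\mu(0^+)=0.
\]
By Proposition \ref{prop:bound}(i),
\begin{equation}\label{low}
F(u)\ge e_\mu\big(\Omega(\|u\|_\infty)\big)\qquad\text{for all }u\in\Hmu,
\end{equation}
with equality exactly at the solutions of mass $\mu$. In the other direction, \eqref{ray} gives
\begin{equation}\label{up}
F(u_{\mu,\omega})\le e_\mu(\omega),\qquad\text{where }u_{\mu,\omega}:=\sqrt{\f\mu{M(\omega)}}\,\vp_\omega\in\Hmu.
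\end{equation}
If $p>6$ or $q>4$, then $M(+\infty)=0$ and so $e_\mu(+\infty)=-\infty$. In particular, $F$ is unbounded from below in $\Hmu$.

\begin{proof}[Proof of Theorem \ref{T1}]
Existence and uniqueness follow from Lemma \ref{lem:sol} and Proposition \ref{prop:mass}(ii). If $M(\omega)=\mu$, then $e_\mu'>0$ on $(0,\omega)$. Hence $F(\vp_\omega)=e_\mu(\omega)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The number of solutions is given by Lemma \ref{lem:sol} and Proposition \ref{prop:mass}(iii). It remains to prove the variational statements.

\medskip\noindent\textit{Part 1. The local minimizer.} Let $\mu<\bar\mu$. The function $e_\mu$ is strictly decreasing on $(0,\omega_1]$, strictly increasing on $[\omega_1,\omega_2]$ and strictly decreasing afterwards. Therefore
\[
F(\vp_{\omega_1})=e_\mu(\omega_1)<\min\{0,e_\mu(\omega_2)\},\qquad e_\mu(\omega_2)=F(\vp_{\omega_2}).
\]
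If $u\in\Hmu$ and $\|u\|_\infty\le h_{\omega_2}$, then \eqref{low} gives $F(u)\ge e_\mu(\omega_1)$, with equality only for $u=e^{i\theta}\vp_{\omega_1}$.

\medskip\noindent\textit{Part 2. The mountain pass.} By Part 1, every admissible path ends at a function with $\|u\|_\infty>h_{\omega_2}$. So it meets the set $\|u\|_\infty=h_{\omega_2}$, on which $F\ge e_\mu(\omega_2)$. By \eqref{up}, the path $\omega\mapsto u_{\mu,\omega}$, $\omega\in[\omega_1,\Lambda]$, is admissible for large $\Lambda$, and $F\le e_\mu(\omega_2)$ along it.

\medskip\noindent\textit{Part 3. The threshold.} If $\mu=\bar\mu$, then $e_\mu$ is strictly decreasing. Thus $F(u_{\mu,\omega})<F(\vp_{\omega^*})$ for $\omega>\omega^*$, while $u_{\mu,\omega}\to\vp_{\omega^*}$ as $\omega\to\omega^*$.
\end{proof}

\section{A weighted virial identity and orbital stability}\label{sec:stab}

Fix $p>2$, $q\ge2$ and $\omega>\omega_0$, and write $\vp=\vp_\omega$. With $s=s(x)$ as in \eqref{htau} and $g=g(s)$, define the even functions
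\[
w:=1-2sg,\qquad B:=\f{\sqrt\omega}2\vp^2\big(sw+\sigma(1-s^2)g\big),\qquad D:=\sigma\omega s(1-s^2)g\vp^2.
\]
By \eqref{gb}, $0<w<1$. The virial weight we use is
\begin{equation}\label{weight}
b:=1-\kappa w,\qquad\kappa:=1-\f2\sigma<1.
\end{equation}
It is positive and bounded, and it is Lipschitz by \eqref{der} below. It is chosen so that $\vp$ is a critical point of $2F-P_b$ among functions with the same value at the origin.

\begin{lem}\label{lem:key}
For $u=\vp v\in H^1(\R)$, set
\[
R(v):=\int_\R\big(w\vp^2|v'|^2+D\,G_p(|v|)\big)dx.
\]
There is a constant $\ell$, with the sign of $-M'(\omega)$, such that for all such $u$
\begin{equation}\label{key}
P_b(u)=2\big(F(u)-F(\vp)\big)-\kappa\Big(R(v)-\f{4B(0)}qG_q(|v(0)|)\Big)-\f{2\ell}q\big(|v(0)|^q-1\big).
\end{equation}
\end{lem}

\begin{proof}
From the definitions,
\[
2F(u)-P_b(u)=\kappa\int_\R j(u)\,dx-c_0|u(0)|^q,
\]
where
\[
j(u):=w|u'|^2+\f14w'(|u|^2)'+\f\sigma p(1-w)|u|^p,\qquad c_0:=\f2q-\f{b(0)}2.
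\]
For $x>0$, with primes denoting derivatives in $x$,
\begin{equation}\label{der}
\vp'=-\sqrt\omega\,s\vp,\quad s'=\sigma\sqrt\omega(1-s^2),\quad g'=-\sqrt\omega\,w,\quad w'=2\sqrt\omega\big(sw-\sigma(1-s^2)g\big).
\end{equation}
Together with $\vp^{p-2}=\f p2\omega(1-s^2)$, these formulas give
\[
w\vp\vp'+\f14w'\vp^2=-B,\qquad w(\vp')^2+\f12w'\vp\vp'=\f\sigma p(1-w)\vp^p=D,\qquad B'=-(\sigma+2)D.
\]
Substituting $u=\vp v$, we obtain
\[
j(u)=w\vp^2|v'|^2-(B|v|^2)'+D\Big(|v|^p-\f p2|v|^2\Big)\qquad\text{for }x>0.
\]
Note that $B|v|^2\le C|u|^2$ vanishes at infinity. Adding the two half--lines,
\[
\int_\R\big(j(u)-j(\vp)\big)dx=R(v)+2B(0)\big(|v(0)|^2-1\big).
\]
Since $P_b(\vp)=0$, identity \eqref{key} follows with $\ell:=2\kappa B(0)-\f q2c_0h^q$. Finally, use $h^q=2\sqrt\omega\,\tau h^2$, $w(0)=1-2\tau g(\tau)$ and $q-2=\sigma(k+1)$ to get
\[
\ell=\sqrt\omega\,h^2\big[(\sigma-2)(1+k\tau^2)g(\tau)+k\tau\big].
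\]
By \eqref{slope}, this has the sign of $-M'(\omega)$.
\end{proof}

We also need a local, quantitative form of Proposition \ref{prop:bound}(i).

\begin{lem}\label{lem:coer}
There are $c,\varepsilon>0$ such that, if $|\omega'-\omega|+\|\eta\|_{H^1}\le\varepsilon$ and $\eta(0)=0$, then
\[
S_{\omega'}(\vp_{\omega'}+\eta)-d(\omega')\ge c\|\eta\|_{H^1}^2.
\]
\end{lem}

\begin{proof}
On each half--line, $\chi:=|\vp'|$ solves $\chi''=(\omega-(p-1)\vp^{p-2})\chi$. It is positive up to the origin, and $\chi'/\chi$ is bounded. Hence, if $\eta(0)=0$ and $\eta\ne0$,
\[
S_\omega''(\vp)[\eta,\eta]\ge\int_\R\big(|\eta'|^2+\omega|\eta|^2-(p-1)\vp^{p-2}|\eta|^2\big)=\int_\R\chi^2|(\eta/\chi)'|^2>0.
\]
The middle form is a compact perturbation of an equivalent squared norm of $H^1(\R)$. It is therefore coercive on $\{\eta(0)=0\}$. The lemma follows from Taylor's formula, because $S'_{\omega'}(\vp_{\omega'})=0$ and $S''_{\omega'}(u)$ depends continuously on $(\omega',u)$.
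\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Proposition \ref{prop:mass}, cases (i) and (ii) are exactly those in which $M'(\omega)>0$.

\medskip\noindent\textit{Part 1. Stability.} Let $M'(\omega)>0$ and $\mu=M(\omega)$. Choose a compact interval $J$, with $\omega$ in its interior, on which $\omega$ is the only minimum point of $e_\mu$. Let $u_n\to\vp$ in $H^1(\R)$, with masses $\mu_n$ and solutions $\psi_n$. By \eqref{low},
\[
e_{\mu_n}\big(\Omega(\|\psi_n(t)\|_\infty)\big)\le F(u_n)\longrightarrow e_\mu(\omega),
\]
and $e_{\mu_n}\to e_\mu$ uniformly on $J$. By continuity in time, $\Omega(\|\psi_n(t)\|_\infty)$ stays in $J$ for large $n$, and it tends to $\omega$ uniformly in $t$. The conservation laws then bound $\psi_n$ in $H^1(\R)$, so $\psi_n$ is global. For any times $t_n$, Proposition \ref{prop:bound}(ii) applies to $\psi_n(t_n)$. This proves stability.

\medskip\noindent\textit{Part 2. Instability.} Let $M'(\omega)\le0$. The case $(p,q)=(6,4)$ is contained in Theorem \ref{T4}(i), which is proved independently below. In all other cases, Proposition \ref{prop:mass} shows that $M$ decreases on $[\omega,+\infty)$ and that
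\begin{equation}\label{quad}
M(\omega)-M(\omega+\Delta)\ge c\Delta^2\qquad\text{for small }\Delta\ge0.
\end{equation}

Set $\widetilde P:=P_b+\omega\|\cdot\|_2^2$. Its derivative is Lipschitz on bounded subsets of $H^1(\R)$. If $\eta$ has compact support and $\eta(0)=0$, then \eqref{key} gives
\[
\widetilde P(\vp+\theta\eta)-\widetilde P(\vp)=2\big(S_\omega(\vp+\theta\eta)-d(\omega)\big)-\kappa R(1+\theta\eta/\vp)=O(\theta^2).
\]
By density, $\widetilde P'(\vp)\eta=0$ whenever $\eta(0)=0$. The map $\omega'\mapsto\vp_{\omega'}$ is locally Lipschitz with values in $H^1(\R)$. So, for $\omega'$ near $\omega$ and small $\eta$ with $\eta(0)=0$,
\begin{equation}\label{Ptilde}
\widetilde P(\vp_{\omega'}+\eta)-\widetilde P(\vp_{\omega'})\le C\big(|\omega'-\omega|+\|\eta\|_{H^1}\big)\|\eta\|_{H^1}.
\end{equation}

Take $u_0=\lambda\vp$ with $\lambda>1$, and put $\mu=\lambda^2M(\omega)$. Suppose that the solution $\psi$ is global and stays within distance $\varepsilon$ of the orbit of $\vp$. Here $\varepsilon$ is small and independent of $\lambda$. At each time, put $\omega'=\Omega(|\psi(t,0)|)$ and $\Delta=\omega'-\omega$, and write
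\[
\psi(t)=e^{i\theta}(\vp_{\omega'}+\eta),\qquad\eta(0)=0.
\]
Then $|\Delta|+\|\eta\|_{H^1}\le C\varepsilon$. By Lemma \ref{lem:coer} and Proposition \ref{prop:bound}(iii),
\[
c\|\eta\|_{H^1}^2\le S_\omega(u_0)-d(\omega)+\f12\int_\omega^{\omega'}(\mu-M).
\]
Since $S_\omega(u_0)<d(\omega)$ by \eqref{ray}, $\Delta$ never vanishes. It is positive at $t=0$, and hence at all times.

Let $\nu:=\mu-M(\omega')$. The last inequality and \eqref{quad} give
\[
\|\eta\|_{H^1}^2\le C\Delta\nu,\qquad\Delta\le C\nu^{1/2},\qquad\nu\ge(\lambda^2-1)M(\omega).
\]
Now \eqref{P0} and \eqref{Ptilde} yield, for $\varepsilon$ small,
\[
P_b(\psi(t))\le-\omega\nu+C\big(\Delta^{3/2}\nu^{1/2}+\Delta\nu\big)\le-\omega\nu+C\Delta^{1/2}\nu\le-\f\omega2(\lambda^2-1)M(\omega).
\]
This contradicts Proposition \ref{prop:cauchy}. As $\lambda$ can be taken arbitrarily close to $1$, the wave is unstable.
\end{proof}

\section{Blow--up}\label{sec:blow}

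If $p>6$, then $\kappa>0$ and the term $-\kappa R(v)$ in \eqref{key} has the sign needed for blow--up. The next lemma shows that it absorbs the pointwise term. For $q=2$ there is nothing to prove, since $G_2=0$.

\begin{lem}\label{lem:trace}
Let $p>6$, $2\le q<4$ and $4q\le p+6$. Then, for every $\omega>\omega_0$ and $\vp v\in H^1(\R)$,
\[
R(v)\ge\f{4B(0)}qG_q(|v(0)|).
\]
\end{lem}

\begin{proof}
Replacing $v$ by $\min\{|v|,\max\{1,|v(0)|\}\}$ does not increase $R$. So we may assume that $v$ is nonnegative and bounded. It suffices to prove that each half--line contributes at least half of the right--hand side.

\medskip\noindent\textit{Part 1. Reduction to two model inequalities.} On $x>0$ we use $s\in(\tau,1)$ as the variable, and set $m:=g\vp^2$ and $W:=w\vp^2$. After division by $\sigma\sqrt\omega$, the claim reads
\begin{equation}\label{tr1}
\int_\tau^1\Big((1-s^2)Wv_s^2+sm\f{G_p(v)}\sigma\Big)ds\ge\Big(\f{\tau W(\tau)}\sigma+(1-\tau^2)m(\tau)\Big)\f{G_q(v|_{s=\tau})}q.
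\end{equation}
By \eqref{der},
\[
W(s)=2\int_s^1m,\qquad-\f{(1-s)m_s}m=\f1{\sigma(1+s)g}.
\]
The last quantity lies in $[\f1\sigma,\f2\sigma]$. Indeed $g>\f12$, and the bound $I(s)\le\sigma(1+s)^{\f1\sigma-1}(1-s)^{\f1\sigma}$ gives $(1+s)g\le1$. Put
\[
r:=\min\Big\{2,\f\sigma2\Big\}\in[1,2],\qquad\beta:=\f1r,\qquad\gamma:=1+\beta,\qquad\xi:=\f{1-s}{1-\tau}\in(0,1).
\]
Then $\xi^\beta\le m(s)/m(\tau)\le\xi^{1/\sigma}$, and therefore
\[
W(s)\ge\f2\gamma(1-\tau)m(\tau)\xi^\gamma,\qquad\f{W(\tau)}\sigma\le\f{2(1-\tau)m(\tau)}{2r+1}.
\]
The assumptions give $\sigma\ge2r$ and $q\le r+2$. Since $(v^\alpha-1)/\alpha$ is nondecreasing in $\alpha>0$,
\[
\f{G_p(v)}\sigma\ge\Phi(v):=1-v^2+v^2\,\f{v^{4r}-1}{2r},\qquad
\f{G_q(v)}q\le\Psi(v):=\f{v^{r+2}-1}{r+2}-\f{v^2-1}2.
\]
Both $\Phi$ and $\Psi$ are nonnegative. Regarding $v$ as a function of $\xi$, we see that \eqref{tr1} follows from
\begin{equation}\label{tr2}
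\int_0^1\Big(\f2\gamma(1+s)\xi^{1+\gamma}v_\xi^2+s\,\xi^\beta\Phi(v)\Big)d\xi\ge\Big(1+\tau+\f{2\tau}{2r+1}\Big)\Psi(v(1)),
\end{equation}
where $s=1-(1-\tau)\xi$. For a fixed function $v(\xi)$, both sides of \eqref{tr2} are affine in $\tau$. It is thus enough to prove it for $\tau=0$ and $\tau=1$.

In each case we give a $C^1$ function $K(\xi,v)$ such that $K(0,\cdot)=0$, $K(1,v(1))$ is the right--hand side of \eqref{tr2}, and
\begin{equation}\label{HJ}
K_\xi+\f{\gamma K_v^2}{8(1+s)\xi^{1+\gamma}}\le s\,\xi^\beta\Phi(v).
\end{equation}
Integrating $\f d{d\xi}K(\xi,v(\xi))$ and applying Young's inequality then proves \eqref{tr2}. We use the following identities, in which $y:=v^r$:
\begin{equation}\label{alg}
\Psi'=v(y-1),\qquad\Psi''=(r+1)y-1,\qquad\Phi=\f{2(r+2)}r\Psi+\f{y^2+2y+3}{2r}(\Psi')^2.
\end{equation}

\medskip\noindent\textit{Part 2. The case $\tau=1$.} Here $s=1$. Take $K=\f{4(r+1)}{2r+1}\xi^\gamma\Psi$. The left--hand side of \eqref{HJ} equals
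\[
\xi^\beta\Big(\f{4(r+1)^2}{r(2r+1)}\Psi+\f{(r+1)^3}{r(2r+1)^2}(\Psi')^2\Big).
\]
For $r\in[1,2]$ we have $2(r+1)^2\le(r+2)(2r+1)$ and $(r+1)^3/(2r+1)^2\le\f43$. So \eqref{HJ} follows from \eqref{alg}.

\medskip\noindent\textit{Part 3. The case $\tau=0$.} Here $s=1-\xi$. Take
\[
K=\xi^\gamma\Big((1+\gamma s)\Psi+\f\gamma8s(\Psi')^2\Big).
\]
With $\zeta:=\f\gamma4(3+(r+1)y)$, we have
\[
K_\xi=\xi^\beta\Big(\gamma(\gamma+1)s\Psi+\f\gamma8\big((\gamma+1)s-1\big)(\Psi')^2\Big),\qquad K_v=\xi^\gamma(1+\zeta s)\Psi'.
\]
By convexity in $s\in[0,1]$,
\[
\f{(1+\zeta s)^2}{1+s}\le1-s+\f s2(1+\zeta)^2.
\]
Hence the left--hand side of \eqref{HJ} is at most
\[
s\,\xi^\beta\Big(\gamma(\gamma+1)\Psi+\f{r+1}{16r}\big(2\gamma+(1+\zeta)^2\big)(\Psi')^2\Big).
\]
Since $r\ge1$, we have $\gamma(\gamma+1)\le2(r+2)/r$. Next put $n:=(r+1)\gamma$. For $r\in[1,2]$ we have $n\le\f92$ and $n\gamma=(r+1)^3/r^2\le8$. Therefore
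\begin{align*}
(r+1)\big(2\gamma+(1+\zeta)^2\big)&=\Big(r+1+\f72n+\f9{16}n\gamma\Big)+\f n2\Big(r+1+\f34n\Big)y+\f{(r+1)n^2}{16}y^2\\
&\le24+16y+8y^2.
\end{align*}
Again \eqref{HJ} follows from \eqref{alg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Proposition \ref{prop:bound}(i) and the conservation laws, conditions \eqref{data} are preserved by the flow. By \eqref{ray}, they hold for $u_0=\lambda\vp$ with any $\lambda>1$. In view of Proposition \ref{prop:cauchy}, it suffices to find a fixed weight $\tilde b$ such that
\begin{equation}\label{goal}
P_{\tilde b}(u)\le2\big(S_\omega(u)-d(\omega)\big)
\end{equation}
for every $u$ satisfying \eqref{data}. In case (iii) we need this only when $\|u\|_2^2$ is close to $M(\omega)$.

\medskip\noindent\textit{Part 1. Cases (i) and (iii).} Let $u$ satisfy \eqref{data}. For $\xi\in[0,1]$ put
\[
f(\xi):=\f\xi2\|u'\|_2^2-\f{\xi^{\sigma/2}}p\|u\|_p^p-\f{\xi^{q/4}}q|u(0)|^q+\f\omega2\|u\|_2^2.
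\]
For $\xi>0$ this is the action of $\xi^{1/4}u(\xi^{1/2}\,\cdot)$, and $P_1(u)=2f'(1)$. At $\xi_1=(h/\|u\|_\infty)^4<1$, Proposition \ref{prop:bound}(i) gives $f(\xi_1)\ge d(\omega)>f(1)$. In case (i), $f$ is concave. Hence
\[
f'(1)\le\f{f(1)-f(\xi_1)}{1-\xi_1}\le S_\omega(u)-d(\omega),
\]
which is \eqref{goal} with $\tilde b\equiv1$.

In case (iii), $F(\vp)>0$ gives $f(0)=\f\omega2\|u\|_2^2<d(\omega)$ when $\|u\|_2^2$ is close to $M(\omega)$. So $f$ attains its maximum at an interior point $\xi_2$, where $f''(\xi_2)\le0$. With $\alpha=\min\{\f\sigma2,\f q4\}<1$, the function $\xi^{2-\alpha}f''(\xi)$ is nonincreasing. Thus $f$ is concave on $[\xi_2,1]$, and the same estimate holds with $\xi_2$ in place of $\xi_1$.

Moreover, if $\omega>\omega^*$ and $\mu=M(\omega)$, then
\[
F(\vp_\omega)=e_\mu(\omega)\ge e_\mu(\omega^*)=d(\omega^*)-\f{\omega^*}2M(\omega).
\]
This is positive for large $\omega$, because $M(\omega)\to0$.

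\medskip\noindent\textit{Part 2. Case (ii).} Let $b$ be the weight \eqref{weight}. Lemmas \ref{lem:key} and \ref{lem:trace} give, for every $u=\vp v\in H^1(\R)$,
\begin{equation}\label{A}
P_b(u)\le2\big(F(u)-F(\vp)\big)-\f{2\ell}q\big(|v(0)|^q-1\big),\qquad\ell\ge0.
\end{equation}
If $M'(\omega)=0$, then $\ell=0$. Together with Proposition \ref{prop:cauchy}, this proves the last assertion of the theorem.

In general, the last term in \eqref{A} has no fixed sign. We cancel it by means of $P_1$. Let $u$ satisfy \eqref{data} and put $\lambda=h/\|u\|_\infty<1$. Then
\[
d(\omega)\le S_\omega(\lambda u)=\lambda^2S_\omega(u)+\f{\lambda^2-\lambda^p}p\|u\|_p^p+\f{\lambda^2-\lambda^q}q|u(0)|^q.
\]
Since $G_p(\lambda)\ge0$, we have $\lambda^2-\lambda^p\le\f{p-2}2(1-\lambda^2)$, and likewise for $q$. Using $S_\omega(u)<d(\omega)$, we obtain
\[
d(\omega)\le\f\sigma p\|u\|_p^p+\Big(\f12-\f1q\Big)|u(0)|^q.
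\]
By \eqref{neh}, equality holds here for $\vp$. On the other hand,
\[
P_1(u)=2F(u)-\kappa\f\sigma p\|u\|_p^p+\Big(\f2q-\f12\Big)|u(0)|^q,\qquad P_1(\vp)=0.
\]
Combining these facts gives
\begin{equation}\label{B}
P_1(u)\le2\big(F(u)-F(\vp)\big)+c_1\big(|v(0)|^q-1\big),
\end{equation}
where $c_1:=\big[\kappa\big(\f12-\f1q\big)+\f2q-\f12\big]h^q>0$. Choose
\[
\theta:=\f{c_1}{c_1+2\ell/q}\in(0,1],\qquad\tilde b:=\theta b+1-\theta.
\]
This weight does not depend on $u$. Since $P_b$ is linear in $b$, the last terms of \eqref{A} and \eqref{B} cancel, and
\[
P_{\tilde b}(u)\le2\big(F(u)-F(\vp)\big)\le2\big(S_\omega(u)-d(\omega)\big).
\]
The second inequality uses $\|u\|_2^2\ge M(\omega)$. This is \eqref{goal}.
\end{proof}

\end{document}
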